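\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\WFA}{WF_{A}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Analytic states for interacting quantum fields]{\textbf{Analytic states for interacting quantum fields on curved spacetimes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that perturbative scalar quantum field theory, with any polynomial interaction, has analytic states on every real analytic globally hyperbolic spacetime. The coupling is not cut off, and no symmetry, compactness or asymptotic condition is imposed. At every order, the analytic singularities of the Wightman functions of all renormalized composite fields are confined to the configurations allowed by classical scattering of light rays. This extends the existence theorem of G\'erard and Wrochna from free to interacting fields. In the first part, we prove a splitting theorem for functions whose analytic singularities have positive frequency in a parameter, and an energy inequality for diagrams of null geodesics. In the second part, we use them to remove the singularities created by switching on the interaction.
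\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

On Minkowski space, positivity of the energy makes the Wightman functions of a quantum field theory (QFT) boundary values of holomorphic functions. On a curved spacetime it is replaced by a bound on wave front sets, the \emph{microlocal spectrum condition}~\cite{Rad,BFK}. Smooth wave front sets carry no information about unique continuation. For this reason, on real analytic spacetimes, Hollands--Wald~\cite{HW01} and Strohmaier--Verch--Wollenberg~\cite{SVW} imposed such a bound on the \emph{analytic} wave front set $\WFA$. A condition of this type is the hypothesis of the Reeh--Schlieder theorem of~\cite{SVW}, of the PCT theorem of Hollands~\cite{Hol04}, and of the timelike tube theorem of Strohmaier--Witten~\cite{SW,SW2}.

These theorems are meant to cover interacting fields, but they assume that analytic states exist. For the free field, existence was shown in~\cite{SVW} for ground and thermal states on stationary spacetimes, and in general by G\'erard--Wrochna~\cite{GW}. For interacting fields it is expected on physical grounds~\cite{SW2}. Moreover \cite[Section 1]{SW} records the sharper conjecture that, for suitable fields, analytic singularities travel only along null lines and scatter classically. The closest results in perturbation theory are the analytic bounds of Hollands--Wald~\cite{HW02}, which concern time ordered products \emph{before} integration over the interaction vertices, and the \emph{smooth} bounds of Hollands~\cite{Hol07} for the coefficients of the operator product expansion. We prove both the existence of analytic states and the sharper bound, to all orders of perturbation theory.

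The difficulty is the following. The interacting field $\Phi_A$ attached to a classical polynomial $A$ is defined by replacing the interaction $\lambda\Lag$ by $\lambda h\Lag$, where $h$ is a test function equal to $1$ on the region of interest. The algebra of that region does not depend on $h$, but the states obtained from free states do. Since $h$ is not analytic, it radiates analytic singularities into the region where $h=1$. This happens already for $\Lag=\varphi$, where the one point function is a retarded solution with source proportional to $h$. The radiation has to be cancelled for all correlation functions at once, and on the whole spacetime.

Let $V^+$ be the closed cone of future directed causal covectors, zero included, and $V^-=-V^+$. We write $(x,p)\sim(y,p')$ when $p,p'$ are nonzero null covectors on the same bicharacteristic, possibly equal.

\begin{defi}\label{diagram}
A \textbf{diagram} is a finite sequence of points $q_1,\dots,q_r$ of the spacetime $M$, called vertices, with a finite family of lines. Points may be repeated. A line consists of a left end $a$, a right end $b>a$, and covectors $p,p'\in V^+$ with $(q_a,p)\sim(q_b,p')$. The \textbf{balance} at the vertex $a$ is
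$$B_a=\sum_{\text{lines with left end }a}p\;-\sum_{\text{lines with right end }a}p'\ \in T^*_{q_a}M .$$
A nonzero covector $(x_1,\dots,x_n;\xi_1,\dots,\xi_n)$ belongs to $\Gamma_{n,k}$ if there is a diagram with at most $n+k$ vertices such that:
\begin{itemize}
\item $(q_{a_i},B_{a_i})=(x_i,\xi_i)$ for some $a_1<\dots<a_n$, and all other balances vanish;
\item all vertices lie in $J^+(X)\cap J^-(X)$, where $X=\{x_1,\dots,x_n\}$.
\end{itemize}
We set $\Gamma_{0,k}=\emptyset$.
\end{defi}

Such diagrams, with interaction vertices and a causal restriction on their position, appear in~\cite[Section 4]{Hol07}. Our main result is the following; its terms are defined in section~\ref{algebra}.

\begin{thm}\label{main}
Let $(M,g)$ be a real analytic globally hyperbolic spacetime of dimension at least two. Let $\Lag$ be a real polynomial in the field and its derivatives, with analytic coefficients. The Klein--Gordon theory with interaction $\lambda\Lag$, renormalized as in~\cite{HW02,HW05}, has a state $\omega$ with values in $\C[[\lambda]]$ whose Wightman functions
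$$\omega\big(\Phi_{A_1}(x_1)\cdots\Phi_{A_n}(x_n)\big)=\sum_{k\geqslant0}\lambda^kW^{(k)}(x_1,\dots,x_n)$$
satisfy $\WFA(W^{(k)})\subset\Gamma_{n,k}$ for all $n$, $k$ and $A_1,\dots,A_n$.

The term of order zero of $\omega$ may be any faithful analytic state of the free field. If the Cauchy surfaces are not compact, it may be any quasifree analytic Hadamard state.
\end{thm}

In $\Gamma_{n,k}$ the first nonzero $\xi_i$ is future directed and the last one is past directed. This is the analyticity condition of~\cite{SW}, written for Wightman functions. The theorem also implies that the expectation value of the interacting stress tensor is real analytic at every order, and so are all Wightman functions at mutually spacelike points.

\subsubsection*{Contents of the paper.}
The first part uses no field theory. In section~1 we consider functions of an auxiliary real parameter $z$ whose analytic singularities have strictly positive frequency in $z$. Theorem~\ref{splitting} separates such a function from a part independent of $z$. In section~2 we prove an energy inequality for diagrams, which holds without a Killing field.

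The second part starts in section~3 with the definition of the theory. Section~4 bounds the analytic wave front sets of the integrands. It uses the argument by an extremal vertex of~\cite{BFK}, which Dang~\cite{Dang} formulates in terms of polarized sets.

Section~5 contains the main step. We let the time at which the interaction is switched on depend on $z$, in opposite directions on the two sides of the observable. The energy inequality then shows that all the unwanted radiation has positive frequency in $z$. There is one obstruction. A product of cut-offs $h(y_1)h(y_2)$ has analytic singularities conormal to the diagonal, as does a renormalized amplitude, so the product theorem does not apply to them. This is an instance of the $u=0$ problem~\cite{Iag}. We avoid it by giving each interaction vertex \emph{its own coupling constant and its own cut-off}, and we return to one coupling constant by a linear projection. Using one parameter per factor and projecting at the end is a device of analytic renormalization~\cite{Speer,Dang}, where the parameters are attached to the propagators.

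In section~6 we remove the positive frequency part order by order. The local corrections agree up to analytic functions and are glued by Cartan's Theorem~B, which is why nothing is assumed at infinity. Section~7 treats positivity.

\subsubsection*{Open questions.}
All our statements concern formal power series. We prove nothing about their convergence, so we do not construct the von Neumann algebras of~\cite{SVW,SW}. When the Cauchy surfaces are compact, we deform every analytic free state to a Hermitian normalized analytic functional, but we prove positivity only if the free state is faithful. Gauge fields are not treated.

\section*{Part I: microlocal techniques.}

\section{Functions of positive frequency.}

\subsection{Rules for the analytic wave front set.}
We follow the conventions of~\cite{Hor}. The set $\WFA(u)$ is closed and conic, contains $WF(u)$, and is empty exactly when $u$ is analytic. Analytic differential operators do not enlarge it. On real analytic manifolds, the following rules hold.
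\begin{enumerate}
\item[(R1)] If $f$ is an analytic map and ${}^tdf$ annihilates no element of $\WFA(u)$, then $\WFA(f^*u)\subset f^*\WFA(u)$ \cite[Theorem 8.5.1]{Hor}.
\item[(R2)] Given $u_1,\dots,u_r$ and a point, choose for each $i$ either zero or an element of $\WFA(u_i)$ over that point. Suppose the sum vanishes only when all choices are zero. Then $u_1\cdots u_r$ is defined near the point, and its analytic wave front set over the point consists of such sums \cite[Theorem 8.5.3]{Hor}.
\item[(R3)] If $(x,y)\mapsto x$ is proper on $\supp u$, and $(x;\xi)\in\WFA(\int u\,dy)$ for an analytic density $dy$, then $(x,y;\xi,0)\in\WFA(u)$ for some $y$ \cite[Theorem 8.5.4]{Hor}.
\item[(R4)] On a connected manifold, if $\WFA(u)\cap-\WFA(u)=\emptyset$ and $u$ vanishes on a nonempty open set, then $u=0$ \cite[Theorem 8.5.6$'$]{Hor}.
\end{enumerate}

\subsection{The splitting Theorem.}
Throughout the paper $Z=(-1,1)$, with variable $z$ and dual variable $\zeta$.

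\begin{defi}
Let $Y$ be a real analytic manifold and $N\subset Y$ an open set. A function $w\in C^\infty(Y\times Z)$ has \textbf{positive frequency} on $N$ if $\zeta>0$ for every element of $\WFA(w)$ over $N\times\{0\}$.
\end{defi}

This property is preserved by linear combinations and by analytic differential operators. By (R1) it is preserved by pull-back under $(f,\mathrm{id}_Z)$ for any analytic map $f$. A function independent of $z$ has positive frequency on $N$ if and only if it is analytic on $N$.

\begin{thm}\label{splitting}
Let $(Y_\alpha)$ be an open cover of $Y$ and $w_\alpha\in C^\infty(Y_\alpha\times Z)$. Assume that $\partial_zw_\alpha$ has positive frequency on $Y_\alpha$, and that $w_\alpha-w_\beta$ has positive frequency on $Y_\alpha\cap Y_\beta$. Then there is $c\in C^\infty(Y)$ such that $w_\alpha-c$ has positive frequency on $Y_\alpha$ for every $\alpha$.
\end{thm}

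\begin{proof}
\emph{Step 1: the local problem.} Fix $x_0\in Y_\alpha$, put $w=w_\alpha$, and work in a chart. Since $\WFA(\partial_zw)$ is closed and conic, near $(x_0,0)$ it lies in $\{\zeta\geqslant2\sigma|\xi|\}$ for some $\sigma>0$. By \cite[Theorem 8.4.15]{Hor}, $\partial_zw$ is near $(x_0,0)$ the boundary value of a function $F$ holomorphic in
$$\{\re x\in N,\ |\re z|<\delta,\ |\im x|<\sigma\im z,\ \im z<2\delta\},$$
with $|F|\leqslant C(\im z)^{-C}$. Here $N$ is a neighborhood of $x_0$ and $\delta>0$.

For $(x,z)$ in this domain with $\im z<\delta$, set $G(x,z)=\int_{i\delta}^zF(x,z')\,dz'$. On the segment of integration $\im z'\geqslant\im z$, so $G$ is well defined, holomorphic, and obeys a bound of the same form. By \cite[Theorem 8.4.8]{Hor} its boundary value $v$ satisfies $\WFA(v)\subset\{\zeta\geqslant\sigma|\xi|\}$. Since $\partial_zv=\partial_zw$ is smooth, we also have $WF(v)\subset\{\zeta=0\}$. Hence $v$ is smooth. So $c_N=w-v$ is smooth and independent of $z$, and $w-c_N$ has positive frequency on $N$.

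\emph{Step 2: gluing.} The sets $N$ cover $Y$. By the second assumption, $c_N-c_{N'}$ has positive frequency on $N\cap N'$. It is independent of $z$, hence analytic. The sheaf of analytic functions on $Y$ has vanishing $H^1$, by Cartan's Theorem~B and Grauert's embedding theorem~\cite{Car,Gra}. Thus $c_N-c_{N'}=e_N-e_{N'}$ with $e_N$ analytic on $N$. The functions $c_N-e_N$ glue to the required $c$.
\end{proof}

\section{Diagrams on analytic spacetimes.}

From now on $(M,g)$ is a connected, oriented, time oriented, real analytic globally hyperbolic spacetime of signature $(-,+,\dots,+)$. A covector is future directed if its metric dual is. For $K\subset M$ we put $J(K)=J^+(K)\cup J^-(K)$. If $K$ is compact, then $J^\pm(K)$ are closed and the \emph{causal hull} $J^+(K)\cap J^-(K)$ is compact. The notation $U\Subset M$ means that $U$ is open and relatively compact.

There is an analytic function $t:M\to\R$ with timelike gradient whose level sets are Cauchy surfaces \cite[Theorem 2.10]{San}. Its gradient lines identify $M$ analytically with $\R\times\Sigma$, where $\Sigma=\{t=0\}$ and $\partial_t$ is future timelike and normal to $\Sigma$. Note that $\langle p,\partial_t\rangle<0$ for nonzero $p\in V^+$.

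\subsection{The Cauchy problem in several variables.}
Let $P=\square_g-m_0^2-c_0\,\mathrm{Scal}_g$ be the Klein--Gordon operator and $\Delta$ its causal propagator~\cite{BGP}. By propagation of analytic singularities~\cite{Hor71},
\begin{equation}\label{wfdelta}
\WFA(\Delta)\subset\{(x,y;p,-p'):(x,p)\sim(y,p')\}.
\end{equation}
A \emph{multisolution} is a smooth function on $M^n$ annihilated by $P$ in each variable. Solving in one variable at a time shows that multisolutions correspond bijectively to their \emph{Cauchy data}
$$c_\alpha=\partial_{t_1}^{\alpha_1}\cdots\partial_{t_n}^{\alpha_n}u|_{\Sigma^n}\in C^\infty(\Sigma^n),\qquad\alpha\in\{0,1\}^n.$$

\begin{lemm}\label{cauchy}
Let $u\in C^\infty(M^n\times Z)$ be a multisolution for each $z$. Let $U\subset M$ and $N\subset\Sigma$ be open, with $J(U)\cap\Sigma\subset N$. If the Cauchy data of $u$ have positive frequency on $N^n$, then $u$ has positive frequency on $U^n$. In particular, a multisolution with analytic Cauchy data is analytic.
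\end{lemm}

\begin{proof}
By Green's formula,
$$u(x,z)=\sum_\alpha\int_{\Sigma^n}\prod_{i=1}^nK_{\alpha_i}(x_i,y_i)\,c_\alpha(y,z)\,dy,$$
where $K_0,K_1$ are analytic multiples of the restrictions to $M\times\Sigma$ of the normal derivative of $\Delta$ and of $\Delta$. They are supported in $y_i\in J(x_i)$, so the integration is proper. A nonzero null covector has nonzero restriction to $\Sigma$. By (\ref{wfdelta}) and (R1), every element of $\WFA(K_{\alpha_i})$ therefore has both components nonzero. So (R2) applies to the integrand. A nonzero sum whose $y$ components vanish must involve a covector of $c_\alpha$, and then $\zeta>0$. We conclude by (R3).
\end{proof}

\subsection{Properties of the sets $\Gamma_{n,k}$.}

\begin{lemm}\label{gamma}
\begin{enumerate}
\item In a diagram with at least one line, the first vertex met by a line has balance in $V^+\setminus0$, and the last one has balance in $V^-\setminus0$.
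\item If $(x;\xi)\in\Gamma_{n,k}$, the first nonzero $\xi_i$ lies in $V^+$ and the last one in $V^-$.
\item $\Gamma_{n,k}$ is invariant under $(x;\xi)\mapsto(x_n,\dots,x_1;-\xi_n,\dots,-\xi_1)$.
\item If $x_i\notin J(x_l)$ whenever $i\neq l$, then $\Gamma_{n,k}$ has no element over $x$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first vertex met by a line is the right end of no line, and the last one is the left end of no line. This gives (1). These two vertices have nonzero balance, so they are among the $a_i$, which gives (2). For (3), reverse the order of the vertices. In case (4) the causal hull of $X$ is $X$ itself. There are no closed null curves, so each line joins two vertices at the same point and has $p=p'$. Summing the balances of the vertices located at $x_i$ gives $\xi_i=0$.
\end{proof}

\subsection{The energy inequality.}
For $\kappa>0$ define the weighted energy of a covector by
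$$E(p)=-\kappa^{-1}e^{-\kappa t}\langle p,\partial_t\rangle .$$
It is linear on each fibre and positive on $V^+\setminus0$.

\begin{prop}\label{energy}
For every compact $K'\subset M$ there is $\kappa>0$ with the following property. Consider a diagram with vertices in $K'$. Let $L$ be an initial segment and $R$ a final segment of its sequence of vertices, with $L\cap R=\emptyset$. Assume that each of them consists of pairwise distinct points, and that $t$ is nondecreasing along $L$ and nonincreasing along $R$. Then
$$D=\sum_{a\in L}E(B_a)-\sum_{a\in R}E(B_a)\geqslant0,$$
and $D=0$ only if no line has an end in $L\cup R$.
\end{prop}

\begin{proof}
Parametrize the null bicharacteristics by $t$. Then $\frac{d}{dt}\log|\langle p,\partial_t\rangle|$ is a continuous function of the null covector $p$, homogeneous of degree zero. Choose $\kappa>0$ larger than its maximum over the causal hull of $K'$. A null geodesic joining two points of $K'$ stays in this hull, so $E$ decreases strictly towards the future along its lifts to $V^+$.

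We compute the contribution of each line to $D$. If both ends lie in $L$, they are distinct and null related, so the left end is strictly earlier. The contribution is then $E(p)-E(p')>0$. If both ends lie in $R$, the right end is strictly earlier and the contribution is $E(p')-E(p)>0$. Any other line contributes $E(p)>0$ if its left end is in $L$, plus $E(p')>0$ if its right end is in $R$, and nothing else.
\end{proof}

\section*{Part II: application to perturbative QFT.}

\section{The interacting field and its states.}\label{algebra}

This section recalls known constructions~\cite{BF,HW01,HW02,HW03}.

\subsection{The Wick algebra.}
By \cite[Theorem 1.1]{GW}, $P$ has a quasifree analytic Hadamard state. We fix any such state. Its two point function $H$ is a bisolution of positive type with $H(x,y)-H(y,x)=i\Delta(x,y)$, and
\begin{equation}\label{wfH}
\WFA(H)\subset\{(x,y;p,-p'):(x,p)\sim(y,p'),\ p\in V^+\}.
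\end{equation}
The definition in~\cite{GW} only requires $p,p'$ to be null and future directed. But then $H$ and its transpose have disjoint analytic wave front sets, so (\ref{wfH}) follows from (\ref{wfdelta}).

The Wick algebra $\W$ consists of the functions on the space of smooth real solutions of $P\varphi=0$ given by finite sums
$$F(\varphi)=\sum_n\langle f_n,\varphi^{\otimes n}\rangle,$$
where $f_n\in\mathcal{E}'(M^n)$ is symmetric and $WF(f_n)$ meets neither $(V^+)^n$ nor $(V^-)^n$. The involution is complex conjugation and the product is
\begin{equation}\label{star}
F\star G=\sum_l\frac1{l!}\langle H^{\otimes l},F^{(l)}\otimes G^{(l)}\rangle .
\end{equation}
We omit the symbol $\star$ in long formulas. Evaluation at any real solution is a state. Evaluation at $0$ is the quasifree state $\omega_H$.

\subsection{Time ordered products.}
A \emph{field} is a real polynomial in $\varphi$ and its covariant derivatives, with analytic coefficients. Time ordered products $T(A_1(x_1),\dots,A_n(x_n))$ of fields are $\W$-valued distributions on $M^n$. We use only the following properties.
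\begin{enumerate}
\item[(A1)] They are multilinear and symmetric, the empty product is $1$, and $T(\varphi(x))=\varphi(x)$.
\item[(A2)] If $\{1,\dots,n\}=I\sqcup I'$, then $T=T(A_i(x_i),i\in I)\star T(A_l(x_l),l\in I')$ on the open set where $x_i\notin J^-(x_l)$ for all $i\in I$, $l\in I'$.
\item[(A3)] The inverse of the series $\sum_ni^nT(F,\dots,F)/n!$ is $\sum_n(-i)^n\overline T(F,\dots,F)/n!$, where $F$ is a sum of smeared fields and $\overline T=T^*$ on fields.
\item[(A4)] Near each point $(q,\dots,q)$, in analytic coordinates, $T$ is a finite sum of terms $\tau(x)\prod_l\partial^{\alpha_l}\varphi(x_{i_l})$, where every element of $\WFA(\tau)$ over that point satisfies $\sum_i\xi_i=0$.
\end{enumerate}

The locally covariant time ordered products of Hollands and Wald have these properties. See~\cite{HW02}, and \cite[Section 2]{HW05} for arbitrary dimension and fields with derivatives. Indeed symmetry, (A3) and (A2) are their axioms T6--T8. Their axiom T9 gives the Wick expansion of $T$, whose coefficients $\tau$ are expectation values of time ordered products in $\omega_H$. Their axiom T5, applied to a constant family of metrics, bounds $\WFA(\tau)$ by a set which over the total diagonal is conormal to it. This is (A4).

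\subsection{Interacting fields.}
Fix a field $\Lag$. A \emph{coupling} is a test function $\mathbf h$ with values in the maximal ideal of a ring of real formal power series, or of a quotient of such a ring. With $\Lag(\mathbf h)=\int\mathbf h\Lag\,d\mathrm{vol}_g$, put
$$S(\mathbf h)=T\big(e^{i\Lag(\mathbf h)}\big),\quad S_A(\mathbf h;x)=T\big(A(x),e^{i\Lag(\mathbf h)}\big),\quad\Phi^{\mathbf h}_A(x)=S(\mathbf h)^{-1}\star S_A(\mathbf h;x).$$

Let $U\Subset M$, and suppose $\mathbf h=\mathbf h'$ near the causal hull of $\overline U$. Write $\mathbf h'-\mathbf h=\mathbf h_++\mathbf h_-$, where $\supp\mathbf h_\pm$ does not meet $J^\mp(\overline U)$. Then (A2) implies~\cite{BF,HW03} that
\begin{equation}\label{intertwine}
\Phi_A^{\mathbf h'}=V\star\Phi_A^{\mathbf h}\star V^{-1}\ \text{ on }U\text{ for all }A,\qquad V=S(\mathbf h+\mathbf h_-)^{-1}\star S(\mathbf h).
\end{equation}
The element $V$ is unitary, with constant term $1$.

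Now exhaust $M$ by sets $U_l\Subset M$ and choose real test functions $f_l$ equal to $1$ near the causal hull of $\overline{U_l}$. Let $V_l$ be given by (\ref{intertwine}) for $\mathbf h=\lambda f_l$ and $\mathbf h'=\lambda f_{l+1}$, and put $Q_l=V_{l-1}\cdots V_1$. The formulas $\Phi_A=Q_l^{-1}\Phi_A^{\lambda f_l}Q_l$ on $U_l$ are compatible. They define Hermitian $\W[[\lambda]]$-valued distributions $\Phi_A$ on all of $M$. These are the interacting fields with constant coupling, in the algebraic adiabatic limit. By construction:
\begin{equation}\label{local}
\begin{gathered}
\text{if }\mathbf h=\lambda\text{ near the causal hull of }\overline U,\text{ then }\Phi_A^{\mathbf h}=V\Phi_AV^{-1}\text{ on }U,\\
\text{for some $V$ with constant term $1$ which does not depend on }A.
\end{gathered}
\end{equation}
Here $\lambda$ may be replaced by any element of the maximal ideal in which $\mathbf h$ takes values.

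\subsection{Functionals, families and states.}
A \emph{functional} is a sequence $u=(u_n)_{n\geqslant0}$ of symmetric multisolutions, called its \emph{moments}. It acts on $\W$ by $u(F)=\sum_n\langle f_n,u_n\rangle$. This is well defined because tensor products of solutions span a dense subspace of the multisolutions. The positive normalized functionals are the usual Hadamard states of $\W$~\cite{HR}. Such a state is \emph{faithful} if $u(F^*\star F)>0$ for $F\neq0$. We call $u$ \emph{analytic} if its moments are analytic. For example $\omega_H=(1,0,0,\dots)$ is analytic.

A \emph{family} is a functional $u_z$ depending on $z\in Z$, with moments in $C^\infty(M^n\times Z)$. It has \emph{positive frequency on $U$} if its $n$-th moment has positive frequency on $U^n$ for all $n\geqslant0$.

\emph{Formal} functionals and families are power series in $\lambda$ whose coefficients are functionals or families. They act $\C[[\lambda]]$-linearly on $\W[[\lambda]]$. Following~\cite{DF}, a formal functional $\omega$ is a \emph{state} if $\omega(1)=1$, $\omega(F^*)=\overline{\omega(F)}$, and each $\omega(F^*\star F)$ has the form $\overline cc$ with $c\in\C[[\lambda]]$.

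\begin{defi}\label{polarized}
Let $\omega$ be a formal family, and write
$$\omega_z\big(\Phi_{A_1}(x_1)\star\cdots\star\Phi_{A_n}(x_n)\big)=\sum_j\lambda^jW^{(j)}(x,z).$$
We say that $\omega$ is \textbf{$k$-polarized} on an open set $U$ if for all $n\geqslant0$, all fields $A_i$ and all $j\leqslant k$, every $(x,0;\xi,\zeta)\in\WFA(W^{(j)})$ with $x\in U^n$ satisfies
\begin{equation}\label{pol}
\zeta>0,\qquad\text{or}\qquad\zeta=0\ \text{ and }\ (x;\xi)\in\Gamma_{n,j}.
\end{equation}
\end{defi}

The $k$-polarized formal families form a $\C[[\lambda]]$-module which is stable under $\partial_z$. The condition depends only on $\omega$ modulo $\lambda^{k+1}$. If $\omega$ is $k$-polarized, then $\lambda\omega$ is $(k+1)$-polarized.

When $\omega$ does not depend on $z$, the condition says that $\WFA(W^{(j)})\subset\Gamma_{n,j}$ over $U^n$ for $j\leqslant k$. We call a formal functional \emph{analytic} if it is $k$-polarized on $M$ for all $k$. This is the property asserted in Theorem~\ref{main}. It does not mean that the coefficients of $\omega$ have analytic moments.

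\section{Products of time ordered products.}

\subsection{The wave front set of the coefficients.}
Consider a $\star$-product of factors $T$ and $\overline T$ in disjoint sets of variables, near a given configuration of all the variables. Inside each factor, group together the variables which sit at the same point, and call these groups \emph{clusters}. By (A2), near the configuration, a factor $T$ is the $\star$-product of the time ordered products of its clusters, arranged so that $t$ is nonincreasing. Taking adjoints, the same holds for a factor $\overline T$ with $t$ nondecreasing. We obtain a sequence of clusters, located at points $q_1,\dots,q_r$.

\begin{lemm}\label{cluster}
Near the configuration, the product is a finite sum of terms
$$\tau(w)\prod_l\partial^{\alpha_l}\varphi(w_{i_l}),$$
where $w$ denotes all the variables. For each $\eta\in\WFA(\tau)$ over the configuration, there is a diagram with vertices $q_1,\dots,q_r$ whose balance $B_a$ is the sum of the components of $\eta$ along the variables of the $a$-th cluster.
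\end{lemm}

\begin{proof}
By (A4) and (\ref{star}), each $\tau$ is a product of one distribution $\tau_a$ for each cluster and of derivatives of $H(w_i,w_l)$, where the cluster of $w_i$ precedes that of $w_l$. Choose covectors as in (R2). By (\ref{wfH}), the nonzero ones chosen for the factors $H$ are the lines of a diagram. The covector chosen for $\tau_a$ has components of sum zero, by (A4) or its complex conjugate. So the cluster sums of the total covector are the balances. If the total covector vanishes, there are no lines by Lemma~\ref{gamma}(1), and then the covectors chosen for the $\tau_a$ vanish too. Hence (R2) applies.
\end{proof}

\begin{lemm}\label{stable}
Let $u$ be a family. Let $C_z$ be either a fixed element of $\W$, or a product $T$ or $\overline T$ smeared with a test function which depends smoothly on $z$ and is supported in a fixed compact set. Then $F\mapsto u_z(F\star C_z)$ and $F\mapsto u_z(C_z\star F)$ are families.
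\end{lemm}

\begin{proof}
Let $c$ be one of the kernels of $C_z$, viewed as a distribution jointly in $z$. No element of $WF(c)$ has all its $M$-components in $V^+$, or all in $V^-$. For a fixed element this is the definition of $\W$. For $T$ and $\overline T$ it follows from the same property of the coefficients $\tau$, which holds by Lemmas~\ref{cluster} and~\ref{gamma}(1).

The moments of $u_z(\,\cdot\star C_z)$ are finite linear combinations of symmetrizations of
$$\int\prod_{i\leqslant l}H(x_i,y_i)\;c(y_1,\dots,y_l,w,z)\;u_m(x_{l+1},\dots,x_n,w,z)\,dy\,dw .$$
By the smooth versions of (R2) and (R3), a singularity of this integral would require a covector of $c$ with all $M$-components in $V^+$. So the integral is smooth, and it solves the equation in each $x_i$. Left multiplication is treated in the same way.
\end{proof}

\subsection{The leading coefficient of a polarized family.}

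\begin{lemm}\label{leading}
A family $u$ has positive frequency on $U$ if and only if it is $0$-polarized on $U$. Moreover, if a formal family $\lambda^ku+O(\lambda^{k+1})$ is $k$-polarized on $U$, then $u$ has positive frequency on $U$.
\end{lemm}

\begin{proof}
Suppose that $u$ has positive frequency. By Lemma~\ref{cluster}, $u_z(T(A_1(x_1))\star\cdots\star T(A_n(x_n)))$ is locally a sum of products $\tau(x)v(x,z)$. Here $\WFA(\tau)\subset\Gamma_{n,0}$ at the point considered. The function $v$ is a pull-back of a derivative of a moment of $u$, so it has positive frequency. Now (R2) gives (\ref{pol}).

It remains to prove the last assertion, which contains the converse of the first. Assume by induction that $u_0,\dots,u_{n-1}$ have positive frequency, and put $u'=(u_0,\dots,u_{n-1},0,\dots)$. For $A_i=\varphi$ we have
$$W^{(k)}(x,z)=u_n(x,z)+u'_z\big(\varphi(x_1)\star\cdots\star\varphi(x_n)\big).$$
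We have just seen that $u'$ is $0$-polarized. Hence every $(x,0;\xi,\zeta)\in\WFA(u_n)$ with $x\in U^n$ satisfies (\ref{pol}) with $j=k$. Suppose $\zeta=0$, and pick $i$ with $\xi_i\neq0$. Since $u_n$ is symmetric, we can move $(x_i,\xi_i)$ to the first place, and also to the last. Lemma~\ref{gamma}(2) then gives $\xi_i\in V^+\cap V^-$, a contradiction.
\end{proof}

\section{The lifting Theorem.}

\begin{thm}\label{lifting}
Let $U\Subset M$ and $k\geqslant1$. There is a set $O\Subset M$ containing $U$ such that every family $u$ with positive frequency on $O$ is the term of order zero of a formal family which is $k$-polarized on $U$.
\end{thm}

\begin{proof}
\emph{Step 1: moving cut-offs.} Let $K$ be the causal hull of $\overline U$, and choose $t_0<\min_Kt$. Call a finite sequence of real smooth functions \emph{nested} if each one equals $1$ near the support of the preceding one. Choose nested $\chi_1,\dots,\chi_k\in C_c^\infty(\Sigma)$, with $\chi_1=1$ near the projection of $K$. Choose nested $\rho_1,\dots,\rho_k\in C^\infty(\R)$ vanishing for large $t$, with $\rho_1=1$ near $(-\infty,\max_Kt]$. The set
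$$K'=\big([t_0-1,\infty)\cap\supp\rho_k\big)\times\supp\chi_k$$
is compact and contains $K$. Let $O\Subset M$ contain $K'$, and let $\kappa$ be given by Proposition~\ref{energy}. Finally choose nested $\theta_1,\dots,\theta_k\in C^\infty(\R)$ supported in $(e^{\kappa(t_0-1)},\infty)$, with $\theta_1=1$ near $[e^{\kappa t_0},\infty)$. Define
$$h_{j,s}(t,\mathbf y)=\theta_j(e^{\kappa t}-s)\,\rho_j(t)\,\chi_j(\mathbf y).$$
There is $s_0>0$ such that, for $|s|<s_0$, these functions are supported in $K'$, equal $1$ near $K$, and do not depend on $s$ on $\{t>t_0\}$. Since the three sequences are nested:
\begin{equation}\label{nested}
\begin{gathered}
\text{for each }q\in M,\text{ all but at most one of the functions }\\
(y,s)\mapsto h_{j,s}(y)\text{ are constant near }(q,0).
\end{gathered}
\end{equation}

\emph{Step 2: definition of the lift.} Let
$$\mathcal R=\C[\lambda_1,\dots,\lambda_k]/(\lambda_1^2,\dots,\lambda_k^2),\qquad\lambda=\lambda_1+\dots+\lambda_k,\qquad\lambda_I=\prod_{j\in I}\lambda_j.$$
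The subring invariant under permutations of the $\lambda_j$ is $\C[\lambda]/(\lambda^{k+1})$. Averaging over permutations is a projection $\Sym$ onto it. This projection is $\C[\lambda]$-linear and sends $\lambda_I$ to a multiple of $\lambda^{|I|}$.

Put $\mathbf h_s=\sum_j\lambda_jh_{j,s}$. Since $\mathbf h_0=\lambda$ near $K$, (\ref{local}) gives $V\in\W\otimes\mathcal R$ with $\Phi_A^{\mathbf h_0}=V\Phi_AV^{-1}$ on $U$.

Let $u$ have positive frequency on $O$. By compactness, for each $m$ there is $\varepsilon_m\in(0,s_0)$ such that every covector $(\nu_1,\dots,\nu_m,\zeta)$ of $\WFA(u_m)$ over $K'^m\times\{0\}$ satisfies
\begin{equation}\label{slow}
\varepsilon_m\sum_l|E(\nu_l)|\leqslant\zeta/2 .
\end{equation}
Let $u^{[m]}$ be the family whose only nonzero moment is $u_m$, and define
\begin{equation}\label{lift}
\widetilde\omega_z(F)=\sum_{m\geqslant0}u_z^{[m]}\Big(S(\mathbf h_{-\varepsilon_mz})^{-1}S(\mathbf h_0)\,VFV^{-1}\,S(\mathbf h_0)^{-1}S(\mathbf h_{\varepsilon_mz})\Big).
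\end{equation}
The factors surrounding $F$ have degree in $\varphi$ bounded independently of $m$. So only finitely many $m$ contribute to each moment of $\widetilde\omega$, and to each of its Wightman functions on $U^n$. By Lemma~\ref{stable}, $\omega=\Sym\circ\,\widetilde\omega$ is a formal family, which we take to be a polynomial of degree at most $k$ in $\lambda$. Its term of order zero is $u$. We show that it is $k$-polarized on $U$.

\emph{Step 3: reduction to an integrand.} Fix $m$, and write $\varepsilon=\varepsilon_m$ and $s=\varepsilon z$. For $F=\Phi_{A_1}(x_1)\cdots\Phi_{A_n}(x_n)$ with $x\in U^n$, the argument of $u^{[m]}_z$ in (\ref{lift}) is
\begin{equation}\label{word}
S(\mathbf h_{-s})^{-1}\prod_{i=1}^n\Big(S_{A_i}(\mathbf h_0;x_i)S(\mathbf h_0)^{-1}\Big)\,S(\mathbf h_s).
\end{equation}
For $I\subset\{1,\dots,k\}$ introduce the unintegrated expression
$$\sS_s(I)=\sum_{I'\subset I}i^{|I'|}\lambda_{I'}\prod_{j\in I'}h_{j,s}(y_j)\;T\big(\Lag(y_j),j\in I'\big).$$
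Define $\sS^i(I)$ like $\sS_0(I)$, with $A_i(x_i)$ inserted in each $T$. Since $\lambda_j^2=0$, each variable $y_j$ occurs in at most one factor of any term of a product of such expressions. So these products make sense. By (A3), $\sS_s(I)^{-1}$ is obtained by replacing $i^{|I'|}T$ by $(-i)^{|I'|}\overline T$.

Let $G_I(x,y,z)$, where $y=(y_j)_{j\in I}$, be the result of applying $u_z^{[m]}$ to the coefficient of $\lambda_I$ in
\begin{equation}\label{unintegrated}
\sS_{-s}(I)^{-1}\prod_{i=1}^n\Big(\sS^i(I)\sS_0(I)^{-1}\Big)\,\sS_s(I).
\end{equation}
It is supported in $y\in K'^I$. Its integral over $y$ is the result of applying $u^{[m]}_z$ to the coefficient of $\lambda_I$ in (\ref{word}). Since $\Sym$ is $\C[\lambda]$-linear, the coefficient $W^{(j)}$ of $\omega$ is a finite linear combination of such integrals with $|I|=j$. By (R3), it suffices to prove:
\begin{equation}\label{claim}
\text{if }(x,y,0;\xi,0,\zeta)\in\WFA(G_I),\text{ then }(x;\xi,\zeta)\text{ satisfies (\ref{pol}) with }j=|I|.
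\end{equation}

\emph{Step 4: causal cancellations.} Fix $(x,y)\in U^n\times K'^I$ and let $X=\{x_1,\dots,x_n\}$. Split $I$ into three parts:
\begin{align*}
I_+&=\{j: y_j\notin J^-(X)\cup\{t\leqslant t_0\}\},\\
I_0&=\{j:y_j\in J^+(X)\cap J^-(X)\},\qquad I_-=I\setminus(I_+\cup I_0).
\end{align*}
The set $J^-(X)\cup\{t\leqslant t_0\}$ contains its own causal past. So no point indexed by $I_+$ lies in the past of $X$ or of a point indexed by $I_0\cup I_-$. Since $J^+(X)\subset\{t>t_0\}$, the points indexed by $I_-$ lie outside $J^+(X)$. So their past contains no point of $X$ and no point indexed by $I_0$. By (A2), near $(x,y)$,
$$\sS_s(I)=\sS_s(I_+)\sS_s(I_0)\sS_s(I_-),\qquad\sS^i(I)=\sS_0(I_+)\sS^i(I_0)\sS_0(I_-).$$
The points indexed by $I_+\cup I_0$ lie in $\{t>t_0\}$, so $\sS_s(I_+)$ and $\sS_s(I_0)$ do not depend on $s$. Hence (\ref{unintegrated}) reduces to
\begin{equation}\label{blocks}
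\sS_{-s}(I_-)^{-1}\ \prod_{i=1}^n\Big(\sS_0(I_0)^{-1}\sS^i(I_0)\Big)\ \sS_s(I_-).
\end{equation}
If $I_+\neq\emptyset$, the coefficient of $\lambda_I$ vanishes near $(x,y)$ and there is nothing to prove. In the middle block of (\ref{blocks}) all cut-offs equal $1$, because its points lie in $K$. In the two outer blocks all $\rho_j$ equal $1$, because $t(y_j)\leqslant\max_Kt$ for $j\in I_-$.

\emph{Step 5: the sign of $\zeta$.} Expand (\ref{blocks}) and apply Lemma~\ref{cluster}. Near $(x,y,0)$, $G_I$ becomes a finite linear combination of products
\begin{equation}\label{term}
\tau(x,y)\;v(x,y,z)\prod_{j\in I_-}h_{j,\pm\varepsilon z}(y_j).
\end{equation}
Here $v$ is a pull-back of a derivative of $u_m$. The sign is $-$ if $y_j$ is in the left block and $+$ if it is in the right block. In each term, the left block is a single factor $\overline T$ and the right block is a single factor $T$. So their sequences of clusters, $L$ and $R$, satisfy the hypotheses of Proposition~\ref{energy}.

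Choose covectors for the factors of (\ref{term}) as in (R2), and suppose that their sum has the form $(\xi,0,\zeta)$. For each cluster $a$, add up the components along the variables of that cluster. Call the result $B_a$ for the factor $\tau$, $\nu_a$ for the factor $v$, and $\gamma_a$ for all the cut-offs together. By Lemma~\ref{cluster}, the $B_a$ are the balances of a diagram. The outer clusters contain only variables $y_j$, so
\begin{equation}\label{conservation}
B_a+\nu_a+\gamma_a=0\qquad(a\in L\cup R).
\end{equation}

Near the point, each cut-off in (\ref{term}) is a function of $(e^{\kappa t}\mp\varepsilon z,\mathbf y)$. By (R1), its covectors are sums of a multiple of $\kappa e^{\kappa t}dt\mp\varepsilon\,dz$ and of a covector on $\Sigma$. Thus they have the form $\gamma\pm\varepsilon E(\gamma)\,dz$ with $\gamma\in T^*M$. Let $\zeta_v\geqslant0$ be the $dz$ component of the covector chosen for $v$. By (\ref{conservation}) and (\ref{slow}),
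\begin{align*}
\zeta&=\zeta_v+\varepsilon\sum_{a\in R}E(\gamma_a)-\varepsilon\sum_{a\in L}E(\gamma_a)\\
&=\zeta_v+\varepsilon D-\varepsilon\sum_{a\in R}E(\nu_a)+\varepsilon\sum_{a\in L}E(\nu_a)\ \geqslant\ \frac{\zeta_v}2+\varepsilon D,
\end{align*}
where $D\geqslant0$ is the quantity of Proposition~\ref{energy}. Hence $\zeta\geqslant0$.

\emph{Step 6: the case $\zeta=0$.} Then $\zeta_v=0$, so the covector chosen for $v$ is zero. Also $D=0$, so no line meets $L\cup R$. Now (\ref{conservation}) gives $\gamma_a=0$ for all $a\in L\cup R$. By (\ref{nested}), at most one cut-off in each cluster can carry a nonzero covector. So the covectors chosen for all the cut-offs vanish, and $(\xi,0,0)$ is the covector chosen for $\tau$.

In particular, the total sum vanishes only if all choices are zero. Thus (R2) applies to (\ref{term}), and every covector in (\ref{claim}) is a sum of the kind just considered. If it has $\zeta=0$, the lines of the diagram join only clusters of the middle block. These lie in $J^+(X)\cap J^-(X)$, and there are at most $n+|I|$ of them. The variables $x_1,\dots,x_n$ belong to distinct clusters, which occur in this order. The cluster containing $x_i$ has balance $\xi_i$, and the others have balance zero. So $(x;\xi)\in\Gamma_{n,|I|}$, which proves (\ref{claim}).
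\end{proof}

\section{The deformation Theorem.}

\begin{thm}\label{deformation}
A functional $a$ is the term of order zero of an analytic formal functional if and only if it is analytic.
\end{thm}

\begin{proof}
By Lemma~\ref{leading}, $a$ is analytic if and only if it is $0$-polarized on $M$. This gives necessity and starts an induction. Let $k\geqslant1$, and let $\omega$ be a formal functional, independent of $z$, which is $(k-1)$-polarized on $M$. It suffices to find a functional $b$ such that $\omega+\lambda^kb$ is $k$-polarized on $M$.

\emph{Step 1: local corrections depending on $z$.} We claim that for every $U\Subset M$ there is a family $w^U$ such that $\omega+\lambda^kw^U$ is $k$-polarized on $U$.

Put $O_k=U$. For $j=k-1,\dots,0$, let $O_j$ be the set associated with $O_{j+1}$ and $k$ by Theorem~\ref{lifting}. We construct formal families $\psi_0,\dots,\psi_k$ such that $\psi_j$ is $k$-polarized on $O_j$ and $\psi_j\equiv\omega$ modulo $\lambda^j$. Start with $\psi_0=0$. If $j<k$, the formal family $\omega-\psi_j=\lambda^ju+O(\lambda^{j+1})$ is $j$-polarized on $O_j$. By Lemma~\ref{leading}, $u$ has positive frequency on $O_j$. Theorem~\ref{lifting} gives $\widehat u=u+O(\lambda)$ which is $k$-polarized on $O_{j+1}$. Set $\psi_{j+1}=\psi_j+\lambda^j\widehat u$. In the end $\psi_k=\omega+\lambda^kw^U+O(\lambda^{k+1})$ for some family $w^U$, as claimed.

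\emph{Step 2: removing the parameter.} Since $\omega$ does not depend on $z$, the formal family $\lambda^k\partial_zw^U$ is $k$-polarized on $U$. Likewise $\lambda^k(w^U-w^{U'})$ is $k$-polarized on $U\cap U'$. By Lemma~\ref{leading}, $\partial_zw^U$ has positive frequency on $U$, and $w^U-w^{U'}$ has positive frequency on $U\cap U'$.

Fix $n$. These two properties pass to the Cauchy data of the moments $w_n^U$. Apply Theorem~\ref{splitting} to each component of the data, with the cover of $\Sigma^n$ by the sets $(U\cap\Sigma)^n$. We obtain smooth Cauchy data on $\Sigma^n$, independent of $z$. Let $b_n$ be the corresponding multisolution. For every $U$, the Cauchy data of $w^U_n-b_n$ have positive frequency on $(U\cap\Sigma)^n$.

\emph{Step 3: conclusion.} Given $U'\Subset M$, choose $U\Subset M$ containing $U'$ and the compact set $J(\overline{U'})\cap\Sigma$. By Lemma~\ref{cauchy}, $w_n^U-b_n$ has positive frequency on $U'^n$. Since $w_n^U$ is symmetric, this remains true when $b_n$ is replaced by its symmetrization. After this replacement $b=(b_n)$ is a functional, and it does not depend on $U'$. By Lemma~\ref{leading}, $w^U-b$ is $0$-polarized on $U'$. Therefore
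$$\omega+\lambda^kb=(\omega+\lambda^kw^U)-\lambda^k(w^U-b)$$
is $k$-polarized on $U'$. As $U'$ is arbitrary, it is $k$-polarized on $M$.
\end{proof}

\begin{coro}
Choose an analytic formal functional $\widehat a=a+O(\lambda)$ for each analytic functional $a$, linearly in $a$. Then every analytic formal functional can be written uniquely as $\sum_j\lambda^j\widehat{a_j}$ with analytic functionals $a_j$.
\end{coro}

\begin{proof}
By Lemma~\ref{leading}, the first nonzero coefficient of an analytic formal functional is analytic. Subtract its lift and repeat.
\end{proof}

\section{Positivity and consequences.}

\subsection{Faithful analytic states of the free field.}

\begin{prop}\label{faithful}
The algebra $\W$ has a faithful analytic state. If $\Sigma$ is not compact, $\omega_H$ itself is faithful.
\end{prop}

\begin{proof}
Embed $\Sigma$ as a closed analytic submanifold of $\R^N$~\cite{Gra}. Let $r=(r_{i,\alpha})$, with $i\in\{0,1\}$ and $\alpha\in\mathbb N^N$, range over a product of copies of $[-1,1]$, with the product of the uniform probability measures. Let $\varphi_r$ be the solution whose two Cauchy data are $\sum_\alpha r_{i,\alpha}\mathbf y^\alpha/\alpha!$. It depends continuously on $r$.

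The formula $a(F)=\int F(\varphi_r)\,dr$ defines a state. The Cauchy data of its moments are restrictions of entire functions, so $a$ is analytic by Lemma~\ref{cauchy}. The Cauchy--Schwarz inequality for the evaluation states gives
$$a(F^*\star F)\geqslant\int|F(\varphi_r)|^2\,dr .$$
If the left side vanishes, then $F(\varphi_r)=0$ for all $r$. Since $F$ is a polynomial, it vanishes on all solutions with polynomial Cauchy data. These are dense, so $F=0$.

For the second assertion we use the Reeh--Schlieder argument of~\cite{SVW}. We first show that the solutions $H(h,\cdot)$, $h\in C_c^\infty(M)$, are dense among all complex solutions. Let $f\in\mathcal E'(M)$ annihilate them. Then $H(f,\cdot)=i\Delta(f,\cdot)$ vanishes outside $J(\supp f)$, hence on a nonempty open set, because $\Sigma$ is not compact. Its analytic wave front set lies in $V^-$, by (\ref{wfH}), (R2) and (R3). So it vanishes by (R4). Thus $\Delta f=0$, which means $f\in P\mathcal E'(M)$, and $f$ annihilates all solutions. Density follows from the Hahn--Banach theorem.

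Now suppose $\omega_H(F^*\star F)=0$. Then $\omega_H(G\star F)=0$ for all $G$. Taking for $G$ a monomial with smooth kernel shows that $f_n$ annihilates every $H(h_1,\cdot)\otimes\cdots\otimes H(h_n,\cdot)$. By density, $F=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
Let $a$ be a faithful analytic state of $\W$. By Proposition~\ref{faithful} such a state exists, and we may take $a=\omega_H$ if $\Sigma$ is not compact. Theorem~\ref{deformation} gives an analytic formal functional $\omega=a+O(\lambda)$.

The fields $\Phi_A$ are Hermitian, so $F\mapsto\overline{\omega(F^*)}$ is also analytic, by Lemma~\ref{gamma}(3). Replace $\omega$ by the average of the two, and then divide by the real series $\omega(1)=1+O(\lambda)$. The result is Hermitian, normalized and analytic, with term of order zero $a$.

If $F=\lambda^lF_l+O(\lambda^{l+1})$ with $F_l\neq0$, then
$$\omega(F^*\star F)=\lambda^{2l}\big(a(F_l^*\star F_l)+O(\lambda)\big).$$
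The series in parentheses is real and has positive constant term, so it is the square of a real series. Hence $\omega$ is a state. \qed

\subsection{Analyticity and unique continuation.}

\begin{coro}
Let $\omega$ be an analytic state of the interacting theory. At every order in $\lambda$:
\begin{enumerate}
\item each expectation value $\omega(\Phi_A(x))$, in particular that of the stress tensor, is real analytic on $M$;
\item each Wightman function is real analytic at mutually spacelike points;
\item a Wightman function which vanishes on a nonempty open subset of $M^n$ vanishes identically.
\end{enumerate}
Two analytic states whose Wightman functions agree on a nonempty open region of $M$ have the same Wightman functions everywhere.
\end{coro}

\begin{proof}
Assertions (1) and (2) follow from Lemma~\ref{gamma}(4). By Lemma~\ref{gamma}(2) we have $\Gamma_{n,k}\cap-\Gamma_{n,k}=\emptyset$, so (R4) gives (3). The same argument applies to the difference of two analytic states.
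\end{proof}

\end{document}
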